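\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\trace}{\mathrm{tr}}
\newcommand{\ricci}{\mathrm{Ric}}
\newcommand{\cas}{\mathrm{Cas}}
\newcommand{\fr}{\mathfrak}

\title[The sharp existence range for two summands type]{The sharp existence range for cohomogeneity one Einstein metrics of two summands type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the existence of cohomogeneity one Einstein metrics of two summands type on double disk bundles is governed by a single sharp threshold. We then determine which bundles carry such a metric, apart from finitely many $\mathbb{S}^4$-bundles over products. In dimension at least $94$ all of them do, and this fails in dimension $93$.
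\end{abstract}
\maketitle

\section{Introduction}
On a manifold with a group action of cohomogeneity one, the Einstein equation $\ricci(g)=\Lambda g$ for invariant metrics is a boundary value problem for a system of ODEs. Page \cite{Pag78} solved it on $\mathbb{CP}^2\sharp\overline{\mathbb{CP}}^2$, and B\'erard-Bergery \cite{BB82} on many other $\mathbb{S}^2$-bundles. B\"ohm \cite{Boh98} found solutions on several low dimensional spaces, among them $\mathbb{HP}^2\sharp\overline{\mathbb{HP}}^2$. Chi \cite{Chi24a} extended that example to all quaternionic dimensions.

We work in the setting of \cite{Chi24b}. A homogeneous sphere bundle
$$\mathbb{S}^{d_1}=\mathsf{H}/\mathsf{K}\hookrightarrow \mathsf{G}/\mathsf{K}\to\mathsf{G}/\mathsf{H}=\mathcal{Q}^{d_2},\qquad d_1,d_2\geq2,$$
determines a double disk bundle $M$, which is an $\mathbb{S}^{d_1+1}$-bundle over $\mathcal{Q}$. If it is of \emph{two summands type} (see Section \ref{sec_equation}), one looks for Einstein metrics
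\begin{equation}\label{eqn_ansatz}
dt^2+f_1^2(t)g_1+f_2^2(t)g_2,
\end{equation}
where $g_1$ is vertical and $g_2$ is horizontal. The equation depends only on the structural triple $(d_1,d_2,A)$, where $A\geq0$ measures the O'Neill tensor. For $A=0$ a product metric is a solution, so we assume $A>0$.

The main theorem of \cite{Chi24b} gives a solution for $A<\chi_{d_1,d_2}$, where $\chi_{d_1,d_2}\leq\frac{d_2(d_2-1)^2}{d_1^2(d_1d_2-d_2+4)}$ comes from a barrier construction. Non-existence above larger constants is proved in \cite{Boh98,Chi25}, and many examples with $A<\chi_{d_1,d_2}$ are given in \cite{Chi26}. These papers leave open whether the admissible values of $A$ form an interval. Our first theorem shows that they do.

\begin{theorem}\label{thm_threshold}
For all $d_1,d_2\geq2$ there is a number $\chi^*_{d_1,d_2}\in(0,\infty)$ with the following property. The boundary value problem \eqref{eqn_Einstein}--\eqref{eqn_boundary} has a reflection symmetric solution if $0<A<\chi^*_{d_1,d_2}$, and it has no solution of any kind if $A>\chi^*_{d_1,d_2}$.
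\end{theorem}

Our second theorem locates the structural triples of actual bundles relative to this threshold. It has no hypothesis on $A$.

\begin{theorem}\label{thm_classification}
Let $M$ be a double disk bundle of two summands type. If $d_1=3$ and $d_2\leq82$, assume that $\mathcal{Q}$ is not locally a Riemannian product. Then $M$ carries an Einstein metric of the form \eqref{eqn_ansatz} if and only if its group triple, up to coverings and factors acting trivially, is not one of the fourteen in Table \ref{table}.

In particular, every double disk bundle of two summands type of dimension at least $94$ carries such a metric, and the number $94$ cannot be lowered.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
$\mathsf{K}$&$\mathsf{H}$&$\mathsf{G}$&$(d_1,d_2,A)$\\
\hline\hline
$Sp(1)^2Sp(r)$&$Sp(2)Sp(r)$&$Sp(r+2)$, $1\leq r\leq11$&$\big(4,8r,\frac{r(8r-1)^2}{2(r+3)^2}\big)$\\
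$G_2$&$\spin(7)$&$\spin(8)$&$(7,7,\frac38)$\\
$\spin(7)$&$\spin(8)$&$\spin(9)$&$(7,8,\frac12)$\\
$\spin(8)$&$\spin(9)$&$F_4$&$(8,16,\frac{25}9)$\\
\hline
\end{tabular}
\caption{The exceptions in Theorem \ref{thm_classification}}\label{table}
\end{table}

\begin{remark}
The first row describes an $\mathbb{S}^5$-bundle over the Grassmannian $\mathrm{Gr}_2(\mathbb{H}^{r+2})$. Existence for $r\geq27$ is \cite[Theorem 4.3]{Chi26}, and the exact range turns out to be $r\geq12$. For the $\mathbb{S}^4$-bundles over $\mathbb{HP}^r\times\mathbb{HP}^r$ in \cite[Theorem 4.4]{Chi26}, Proposition \ref{prop_low} improves $r\geq10$ to $r\geq6$. Existence for $d_1=2$ and for many bundles with $d_1=3$ is due to \cite{Boh98,Chi24a,Chi24b,Chi26}, and non-existence for the last three rows is due to \cite{Chi25}. Our proof recovers these cases.
\end{remark}

\begin{remark}
We do not obtain a closed formula for $\chi^*_{d_1,d_2}$, and we do not decide the case $A=\chi^*_{d_1,d_2}$. The products excluded in Theorem \ref{thm_classification} account for finitely many structural triples, and our estimates settle only some of them.
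\end{remark}

As in \cite{Boh98,Chi24b}, an intermediate value argument reduces existence to finding one integral curve on which $f_1/f_2$ has a critical point no later than the minimal principal orbit. To prove Theorem \ref{thm_threshold}, we use a solution for one value of $A$ to build a barrier for all smaller values. For explicit estimates we reduce the system to a scalar second order equation and use the classical method of upper and lower solutions. Existence then requires an inequality along a single curve. The level sets of $S$ and the surface $\{P=0\}$ in \cite{Chi24b,Chi25} are particular examples of the curves and surfaces that we allow.

Section \ref{sec_equation} derives the scalar equation, and Section \ref{sec_local} describes the solutions near the singular orbit. Section \ref{sec_global} proves Theorem \ref{thm_threshold} and gives tests for existence and non-existence. Section \ref{sec_triples} determines the structural triples and proves Theorem \ref{thm_classification}. The tests are carried out in the two appendices.

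\section{The cohomogeneity one Einstein equation}\label{sec_equation}
We write
$$p=d_1,\quad q=d_2,\quad n=p+q,\quad m=p-1,\quad N=n-1,\quad \epsilon=m/N.$$
Let $\mathsf{G}$ be compact and semisimple, with an invariant inner product on $\fr g$. The subgroup $\mathsf{H}$ acts orthogonally on the \emph{slice} $\mathbb{R}^{p+1}$, and transitively on its unit sphere with stabilizer $\mathsf{K}$. Write $\fr h=\fr k\oplus\fr m_1$ and $\fr g=\fr h\oplus\fr m_2$ orthogonally. The triple is of two summands type if the restrictions of the inner product to $\fr m_i$ have multiples $g_i$ such that $g_1$ is the unit round metric on the fiber and $f_1^2g_1+f_2^2g_2$ has Ricci endomorphism $\mathrm{diag}(r_1I_p,r_2I_q)$, where
$$r_1=\frac{p-1}{f_1^2}+A\frac{f_1^2}{f_2^4},\qquad r_2=\frac{q-1}{f_2^2}-\frac{2p}qA\frac{f_1^2}{f_2^4}.$$
Put $L_i=\dot f_i/f_i$ and $L=\mathrm{diag}(L_1I_p,L_2I_q)$. The metric \eqref{eqn_ansatz} is a smooth Einstein metric on $M$ exactly when
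\begin{gather}
\dot L_i=-\trace(L)L_i+r_i-\Lambda,\qquad \tfrac{d}{dt}\trace(L)=-\Lambda-\trace(L^2),\label{eqn_Einstein}\\
(f_1,\dot f_1,f_2,\dot f_2)(0)=(0,1,\underline f,0),\qquad (f_1,\dot f_1,f_2,\dot f_2)(t_*)=(0,-1,\overline f,0)\label{eqn_boundary}
\end{gather}
for some $t_*,\underline f,\overline f>0$; see \cite{Boh98,EW00}. We consider this problem for every real $A>0$. At a maximum of $f_1$ we have $\Lambda\geq r_1>0$, so we normalize $\Lambda=1$. The equations imply the conservation law
\begin{equation}\label{eqn_conservation}
pr_1+qr_2=N\Lambda+\trace^2(L)-\trace(L^2).
\end{equation}

Define
$$a=\frac{mA}{(q-1)^2},\quad b=\frac{q+2p}{q}a,\quad z=\frac{q-1}{m}\frac{f_1^2}{f_2^2},\quad v=f_1(L_1-L_2),\quad h=v+\frac{f_1L_2}{\epsilon},$$
and let $E=1+az^2$ and $F=1-z+bz^2$. Use the time $ds=dt/f_1$ and eliminate $\Lambda$ by \eqref{eqn_conservation}. This gives
\begin{equation}\label{eqn_system}
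z_s=2vz,\qquad v_s=m(F-hv),\qquad h_s=h^2-(1-\epsilon)(h-v)^2-E.
\end{equation}
In the region $\mathcal{W}=\{v>0,\ h>0\}$ we take $z$ as the independent variable. Set
$$D=z\frac{d}{dz},\qquad x=\frac hv-1,\qquad \theta=Dx.$$
Thus $x>-1$, and $x$ has the sign of $\dot f_2$. Define
\begin{equation}\label{eqn_functions}
\begin{aligned}
\Pi&=p(1+x)^2-(1-\epsilon)x^2-2\theta,& G&=E+m(1+x)F,\\
P&=3\theta-x-\epsilon x^2,& \alpha&=2a+m(a+b)(1+x).
\end{aligned}
\end{equation}

\begin{proposition}
Along an integral curve in $\mathcal{W}$ we have
\begin{equation}\label{eqn_scalar}
v^2\,\Pi=G,\qquad v^2D\Pi=\alpha z^2+mFP.
\end{equation}
\end{proposition}
\begin{proof}
The first identity follows from $2v^2\theta=h_s-(1+x)v_s$. Differentiating it and using $D(v^2)=m(F-(1+x)v^2)$, we get $v^2D\Pi=DG+m(1+x)G-mF\Pi$. Now substitute $DF=F-1+bz^2$.
\end{proof}

For any function $T(z)$, put $x=T$ and $\theta=DT$ in \eqref{eqn_functions} and define
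$$\mathcal{E}[T]=\Pi\,(\alpha z^2+mFP)-G\,D\Pi.$$
Integral curves in $\mathcal{W}$ satisfy the scalar equation $\mathcal{E}[x]=0$.

\section{Local Analysis}\label{sec_local}
For each $\underline f>0$, equation \eqref{eqn_Einstein} has a unique smooth solution with the initial condition in \eqref{eqn_boundary}; see \cite[Theorem 2.3]{Boh98}. Comparing Taylor coefficients gives
\begin{equation}\label{eqn_Taylor}
\trace(L)=\frac pt+c_0t+O(t^3),\qquad L_2=c_1t+\Big(c_2-\frac{2pA}{q(p+3)\underline f^4}\Big)t^3+O(t^5),
\end{equation}
where the $c_i$ do not depend on $A$ and $(p+1)c_1=(q-1)\underline f^{-2}-1$. The corresponding integral curve of \eqref{eqn_system} emanates from $(z,v,h)=(0,1,1)$. Along it, $x/z$ tends to
$$\sigma=\frac N{p+1}\Big(1-\frac{\underline f^2}{q-1}\Big)\in\Big(-\infty,\frac N{p+1}\Big)$$
as $z\to0$. We call this curve $\gamma_\sigma$. Note that $c_1$ increases with $\sigma$.

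The linearization at $(0,1,1)$ is diagonalizable with eigenvalues $2,2,-m$. The functions $z$ and $h-v$ are coordinates on the unstable manifold, and the flow there is analytically linearizable by Poincar\'e's theorem. Hence $\gamma_\sigma$ depends continuously on $\sigma$, and $x=\sigma z+x_2z^2+O(z^3)$ locally uniformly in $\sigma$. For any $T=\sigma z+T_2z^2+O(z^3)$, expansion at $z=0$ gives
\begin{gather}
\mathcal{E}[T]=p(m+4)(T_2-x_2)z^2+O(z^3),\label{eqn_E at zero}\\
(m+4)x_2=\frac{2m}p\sigma(1+\sigma)+(m+2)(\epsilon\sigma^2-a)-mb.\label{eqn_x2}
\end{gather}

\section{Global Analysis}\label{sec_global}
Each $\gamma_\sigma$ exists until $\trace(L)$ vanishes. Indeed, after any positive time and while $\trace(L)\geq0$, the second equation in \eqref{eqn_Einstein} bounds $\int(1+\trace(L^2))\,dt$. This bounds $\log f_i$, and then the first equation bounds $L_i$.

Since $Nf_1\trace(L)=nmh+qv$, the curve has reached $\partial\mathcal{W}$ by that time. It first does so in one of three ways:
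$$\text{(I)}\ \ h=0<v,\qquad\quad\text{(II)}\ \ v=0<h,\qquad\quad\text{(III)}\ \ v=h=0.$$
In cases (II) and (III) we say that $\gamma_\sigma$ \emph{turns}. We have $h_s<0$ on $\{h=0\}$, so $h$ stays negative after its first zero. The set $\{v=F=0\}$ is invariant, so $F<0$ at the exit point of a turning curve. Thus exits of types (I) and (II) are transverse, and each occurs for an open set of $\sigma$.

A curve of type (III) is symmetric under reflection about its exit point, and so it solves \eqref{eqn_Einstein}--\eqref{eqn_boundary}. About that point $z$ and $x$ are smooth even functions of $s$, and $z_{ss}\neq0$. Hence $x$ is a smooth function of $z$ up to the exit point, where \eqref{eqn_scalar} gives
\begin{equation}\label{eqn_end}
F<0,\qquad G=0,\qquad \alpha z^2+mFP=0.
\end{equation}

\begin{proposition}\label{prop_positive}
If $\sigma\leq0$, then $x<0$ along $\gamma_\sigma$ until it leaves $\mathcal{W}$. If $\gamma_\sigma$ turns, then $\sigma>0$ and $x>0$ until it leaves $\mathcal{W}$.
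\end{proposition}
\begin{proof}
Where $-1<x\leq0$ and $P\leq0$, we have $3\theta\leq x(1+\epsilon x)\leq0$. If moreover $P=0$, then \eqref{eqn_scalar} gives
$$DP=\big(3p-1+(3m+\epsilon)x\big)\theta-\frac{3\alpha z^2}{2v^2}<0.$$
So a curve that meets $\{x\leq0,\ P\leq0\}$ satisfies $x<0$ and $P<0$ from then on. It is not of type (II), where $x\to\infty$, and it is not of type (III), by \eqref{eqn_end}. If $\sigma\leq0$, the curve starts in this set; for $\sigma=0$ use $x_2<0$. If $\sigma>0$, a first zero of $x$ lies in this set.
\end{proof}

The next lemma is a version of the intermediate value argument in \cite{Boh98,Chi24b}.

\begin{lemma}\label{lem_IVT}
The following are equivalent: the problem \eqref{eqn_Einstein}--\eqref{eqn_boundary} has a solution; some $\gamma_\sigma$ turns; some $\gamma_\sigma$ is of type \textup{(III)}.
\end{lemma}
\begin{proof}
A solution has $v=0$ at a maximum of $f_1/f_2$. After reversing $t$ if necessary, we have $h\geq0$ there, so the curve turns. Next, the curves with $\sigma\leq0$ are of type (I). If some curve turns, the interval of parameters cannot be covered by the disjoint open sets of types (I) and (II). The last implication was noted above.
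\end{proof}

To compare different values of $A$, we use the time $d\eta=\sqrt{\trace^2(L)+n}\,dt$ of \cite{Chi24b} and the variables
$$H=\frac{\trace(L)}{\sqrt{\trace^2(L)+n}},\qquad X=\frac{L_1-L_2}{\sqrt{\trace^2(L)+n}},\qquad \xi=\frac{pa}qz.$$
A prime denotes $d/d\eta$ until the end of the proof of Lemma \ref{lem_monotone}. For $0<\xi<\frac12$, equations \eqref{eqn_Einstein} and \eqref{eqn_conservation} become
\begin{equation}\label{eqn_HX}
H'=-\frac{(1-H^2)(1+pqX^2)}n,\qquad X'=\frac{N-pqX^2}n(\psi-HX),\qquad \xi'=2X\xi,
\end{equation}
where
$$\psi=\frac{r_1-r_2}{pr_1+qr_2}=\frac1p-\frac n{pq}w,\qquad w=\frac{\xi(1-2\xi)}{p^2a/q^2+\xi(1-\xi)}\in(0,1).$$
The constant $A$ enters only through $\psi$, which is strictly increasing in $A$ for fixed $\xi$. We also have
\begin{equation}\label{eqn_Gamma}
w'=2Xw\Gamma,\qquad \Gamma:=1-w-\frac{2\xi}{1-2\xi},\qquad \xi\frac{d\Gamma}{d\xi}=-w\Gamma-\frac{2\xi}{(1-2\xi)^2}<0.
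\end{equation}
Consider a curve of type (III) before its exit point. By \eqref{eqn_end} it has $z<1/b$, and hence $\xi<\frac12$. Since $H-pX$ has the sign of $L_2$, Proposition \ref{prop_positive} gives $0<X<H/p$. In particular $N-pqX^2>0$.

\begin{proposition}\label{prop_X}
Along a curve of type (III), the function $X$ decreases strictly from $1/p$ to $0$.
\end{proposition}
\begin{proof}
At a zero of $X'$ we have $(\psi-HX)'=X(\frac1p-HX)K$, where
$$K=\frac{(1-H^2)(1+pqX^2)}{n(\frac1p-HX)}-2\Gamma.$$
The first term of $K$ increases with $X$. Its logarithmic derivative in $H$ is at most $-H/(1-H^2)$, because $X<H/p$. By \eqref{eqn_Gamma}, we therefore have $K'>0$ wherever $X'\geq0$.

If the claim fails, there is a maximal interval $[\eta_1,\eta_2]$ of positive length on which $X'\geq0$. It reaches neither end of the curve, since $0<X<1/p$ in between. Then $K(\eta_1)\geq0\geq K(\eta_2)$, a contradiction.
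\end{proof}

\begin{lemma}\label{lem_monotone}
If \eqref{eqn_Einstein}--\eqref{eqn_boundary} has a solution for $A_0$, then it has one for every $A\in(0,A_0)$.
\end{lemma}
\begin{proof}
Let $\gamma^0$ be a curve of type (III) for $A_0$, with parameter $\sigma_0$ and exit value $\xi=\xi_*$. By Proposition \ref{prop_X}, it is given by $X=\varphi_1(H)=\varphi_2(\xi)$, with $\varphi_1$ strictly increasing and $\varphi_2$ strictly decreasing. Define
$$\mathcal{R}=\{0\leq H<1,\quad 0<\xi\leq\xi_*,\quad X\leq\varphi_1(H),\quad X\leq\varphi_2(\xi)\}.$$
From now on $\gamma_\sigma$ refers to the system for $A$. Suppose that none of these curves turns. Then $X>0$ on each of them as long as $H\geq0$. Let $\Sigma$ be the set of $\sigma<\sigma_0$ for which $\gamma_\sigma$ meets $\mathcal{R}$.

We first consider small $t$. The inequality $X\leq\varphi_1(H)$ says that $L_2$ is at least as large as on $\gamma^0$ at the same value of $\trace(L)$. By \eqref{eqn_Taylor}, the curves with $\sigma<\sigma_0$ start outside $\mathcal{R}$, locally uniformly in $\sigma$. Hence $\Sigma$ is closed in $(-\infty,\sigma_0)$.

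On $\gamma_{\sigma_0}$ and $\gamma^0$, equal values of $\trace(L)$ occur at times differing by $O(t^5)$. So the cubic term in \eqref{eqn_Taylor} gives $X<\varphi_1(H)$ initially on $\gamma_{\sigma_0}$. Both curves satisfy $X=\frac1p-ct^2+O(t^4)$ with the same $c$, and $c>0$ since $X<H/p$ on $\gamma^0$. The ratio of their $\xi$-coordinates tends to $A/A_0<1$, so $X<\varphi_2(\xi)$ initially as well. Thus $\gamma_{\sigma_0}$ meets the interior of $\mathcal{R}$, and $\Sigma\neq\emptyset$.

Now let $\sigma\in\Sigma$, and consider the first point of $\gamma_\sigma$ in $\mathcal{R}$. Since $X>0$, we have $H>0$ and $\xi<\xi_*$ there. We claim that each function $X-\varphi_i$ that vanishes at this point has negative derivative. Let $H_0,\xi_0,\psi_0$ be the values on $\gamma^0$ at the same $X$, so that $H\geq H_0$ and $\xi\leq\xi_0$.

If $X=\varphi_2(\xi)$, then $\xi=\xi_0$ and so $\psi<\psi_0$. By \eqref{eqn_HX}, $dX/d\xi$ is smaller than on $\gamma^0$, as claimed.

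If $X=\varphi_1(H)$, then $H=H_0$, and $(X-\varphi_1)'$ has the sign of $\psi-\psi_0$. Suppose $\psi\geq\psi_0$. Then $\xi<\xi_0$, so $X<\varphi_2(\xi)$. If $\psi>\psi_0$, the curve was in $\mathcal{R}$ just before this point. If $\psi=\psi_0$, the two curves have the same $H$, $X$ and $w$, while $\Gamma$ is larger on $\gamma_\sigma$. Hence $\psi'<\psi_0'$, and $X-\varphi_1$ has a strict local maximum. Again the curve was in $\mathcal{R}$ just before. Both cases are impossible, and the claim follows.

So $\gamma_\sigma$ enters the interior of $\mathcal{R}$, and $\Sigma$ is open. It follows that $\Sigma=(-\infty,\sigma_0)$. But for $\sigma<0$ we have $h<v$, that is $L_2<0$, as long as $H\geq0$. This holds in $\mathcal{W}$ by Proposition \ref{prop_positive}, and afterwards because $h\leq0<v$. Since $L_2\geq0$ on $\mathcal{R}$, we have a contradiction. Lemma \ref{lem_IVT} completes the proof.
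\end{proof}

We next give the two tests.

\begin{lemma}\label{lem_existence}
Let $T$ be smooth on $[0,z_\infty)$ and positive for $z>0$, with $T(0)=0$, $0<\frac{dT}{dz}(0)<\frac N{p+1}$, and $T\to\infty$ as $z\to z_\infty$. Suppose that $\Pi>0$ along $T$, and that $\mathcal{E}[T]/z^2<0$ at $z=0$ and wherever $G>0$. Then \eqref{eqn_Einstein}--\eqref{eqn_boundary} has a solution.
\end{lemma}
\begin{proof}
Suppose that all curves are of type (I). Then $x$ is bounded on the part of $\gamma_\sigma$ in $\mathcal{W}$, locally uniformly in $\sigma$. Let $\sigma_0=\frac{dT}{dz}(0)$, and let $\Sigma$ be the set of $\sigma<\sigma_0$ for which $x=T$ at some $z>0$. Such points accumulate neither at $0$ nor at $z_\infty$, so $\Sigma$ is closed in $(-\infty,\sigma_0)$. By \eqref{eqn_E at zero}, the curve $\gamma_{\sigma_0}$ starts above $T$. The curves with $\sigma<\sigma_0$ start below $T$, so $\Sigma\neq\emptyset$.

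At a point where $x$ and $T$ are tangent, they have the same $\Pi$, and $G=v^2\Pi>0$. Subtracting $\mathcal{E}[x]=0$ gives $2G\,D^2(T-x)=\mathcal{E}[T]<0$. This cannot happen at a first contact from below. So the first contact is transverse, and $\Sigma$ is open. Hence $\Sigma$ contains negative numbers, contrary to Proposition \ref{prop_positive}.
\end{proof}

\begin{lemma}\label{lem_nonexistence}
Let $\Theta$ be smooth on $[0,\infty)$ with $\Theta(0)=0$. Let $\Pi_\Theta(x)$ and $P_\Theta(x)$ be given by \eqref{eqn_functions} with $\theta=\Theta(x)$. Suppose that $\Pi_\Theta>0$, and that $\theta<\Theta(x)$ initially on each $\gamma_\sigma$ with $\sigma>0$. Suppose also that for every $x>0$ there are numbers $\omega$ and $\beta=m(P_\Theta-(1+x)\omega)$ with
\begin{equation}\label{eqn_test}
\frac{\Theta}{\Pi_\Theta}\frac{d\Pi_\Theta}{dx}\leq\omega<\beta,\qquad \beta^2<4(\beta-\omega)(\alpha+b\beta-a\omega).
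\end{equation}
Then \eqref{eqn_Einstein}--\eqref{eqn_boundary} has no solution.
\end{lemma}
\begin{proof}
For $x>0$ and all $z$ we have
\begin{equation}\label{eqn_quadratic}
\alpha z^2+mFP_\Theta-\omega G=(\alpha+b\beta-a\omega)z^2-\beta z+\beta-\omega>0.
\end{equation}
Suppose that there is a curve of type (III). It has $x>0$ in $\mathcal{W}$. At a point with $\theta=\Theta(x)$, \eqref{eqn_scalar} and \eqref{eqn_quadratic} give $D\Pi>\omega\Pi\geq D\Pi_\Theta$, that is, $D(\Theta-\theta)>0$. Hence $\theta<\Theta(x)$ throughout $\mathcal{W}$. At the exit point, \eqref{eqn_end} gives $G=0$ and $\alpha z^2+mFP_\Theta\leq0$. This contradicts \eqref{eqn_quadratic} if $x>0$ there, and it contradicts $\alpha>0$ if $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_threshold}]
Let $\chi^*_{d_1,d_2}$ be the supremum of the $A$ for which a solution exists. It is finite, because $F<0$ requires $b<\frac14$. By Lemmas \ref{lem_IVT} and \ref{lem_monotone}, it remains to show that solutions exist for small $A$.

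Put $k_\pm=\frac12(\frac mp\pm\epsilon)>0$. For $\zeta>0$ let $y=\zeta-k_+z$ and $T=z/y$. Then $DT=T(1+k_+T)$ and $\Pi=(p+mT)^2/p$, and we obtain
\begin{equation}\label{eqn_Mobius}
\frac{\mathcal{E}[T]}{\Pi T^2}=2ay^2+m(a+b)y(y+z)+mk_-F-\frac{2m\zeta y\,(1-(b-a)z)}{p(\zeta+k_-z)}.
\end{equation}
If $a=b=0$ and $\zeta$ is large, the right side is negative on $[0,\zeta/k_+]$. It remains so for small $A>0$, and Lemma \ref{lem_existence} applies.
\end{proof}

\section{Structural triples}\label{sec_triples}
Consider a group triple of two summands type with $A>0$, and let $\{u_i\}$ be an orthonormal basis of $\fr m_1$. By O'Neill's formulas, the normal metrics on $\mathsf{H}/\mathsf{K}$ and $\mathcal{Q}$ are Einstein, say with constants $\rho_1$ and $\rho_2$. Moreover, $C=-\sum\mathrm{ad}(u_i)^2$ acts on $\fr m_2$ as a scalar $\lambda>0$, and
\begin{equation}\label{eqn_a}
a=\frac{q\lambda\rho_1}{4p\rho_2^2}.
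\end{equation}
Write $\fr h=\fr l\oplus\fr h_0$ orthogonally, where $\fr h_0$ is the kernel of the slice representation. Then $C=\cas_{\fr l}-\cas_{\fr k\cap\fr l}$ is a difference of Casimir operators.

A normal homogeneous metric on a sphere is round only for $\fr l=\fr{so}(p+1)$ and for $SU(2)=\mathbb{S}^3$, $G_2/SU(3)=\mathbb{S}^6$ and $\spin(7)/G_2=\mathbb{S}^7$; see the tables in \cite{BN14}. We refer to the last case as $\fr l=\fr{spin}(7)$. Since $\lambda>0$, the centralizer of $\fr l$ in $\fr g$ is $\fr h_0$. Discarding factors that act trivially, we may assume that $\fr l$ generates $\fr g$ as an ideal.

The Ricci tensor of a normal homogeneous metric is $-\frac14B+\frac12\cas$, where $B$ is the Killing form of $\fr g$ and $\cas$ is the Casimir operator of the isotropy representation \cite[\S1]{WZ85}. Applied to $\mathsf{G}/\mathsf{K}$, this gives $B(\fr m_1,\fr m_2)=0$, and hence $B(\fr l,\fr m_2)=0$. So each simple ideal of $\fr l$ lies in an eigenspace of $B$. On the ideal of $\fr g$ that it generates, the inner product is therefore a multiple of $-B$.

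\begin{proposition}\label{prop_small fiber}
If $p=2$, then $4\mid q$ and $a=\frac{4q}{(q+8)^2}$. If $p=3$, then $q\geq3$, and either $a\leq\frac{3q}{(q+9)^2}$, or $\mathcal{Q}$ is locally a Riemannian product and $a\leq\frac{12q}{(q+18)^2}$.
\end{proposition}
\begin{proof}
First let $\fr l=\fr{su}(2)$. Scale the inner product so that $\cas_{\fr l}=j(j+1)$ on the module of spin $j$. As $C$ is scalar, only one spin $j$ occurs in $\fr m_2$, and $j=\frac12$ if $p=2$. With $c=j(j+1)$, the form $-B$ is $2+qc/3$ times the inner product.

If $j=\frac12$, then $4\mid q$, and $-1\in SU(2)$ makes $(\fr g,\fr h)$ a symmetric pair. So $\rho_2=(q+8)/8$. For $p=2$ we have $(\lambda,\rho_1)=(\frac12,1)$, which gives the first claim. For $p=3$ we have $(\lambda,\rho_1)=(c,\frac12)$, so $j=\frac12$ gives $a/q=2/(q+8)^2$. If $j\geq1$, then $c\geq2$ and $\rho_2\geq\frac14(2+qc/3)+\frac c2$. In both cases
\begin{equation}\label{eqn_factor}
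\frac aq=\frac c{24\rho_2^2}\leq\frac3{(q+9)^2}.
\end{equation}

Now let $\fr l=\fr{so}(4)=\fr l_+\oplus\fr l_-$. Since $C$ is scalar, the Clebsch--Gordan formula shows that one of $\fr l_\pm$ acts trivially on each irreducible summand of $\fr g$. Thus $V_\pm=[\fr l_\pm,\fr g]$ satisfy $[V_+,V_-]=0$, and $\fr g$ is the direct sum of the ideals $V_\pm+[V_\pm,V_\pm]$. Accordingly $\mathcal{Q}$ splits locally into factors of dimensions $q_+\geq q_-\geq0$.

Scale the inner product on $\fr l_+$ as before, and let it be $\tau$ times the corresponding one on $\fr l_-$. Then $\lambda=c\tau/(1+\tau)$ and $\rho_1=(1+\tau)/(2\tau)$, where $c$ refers to the first factor. So again $a/q=c/(24\rho_2^2)$. The estimate in \eqref{eqn_factor}, applied to the first factor, gives $a/q\leq3/(q_++9)^2$. Finally, $q_+\geq q/2$, and $q_+=q$ unless $\mathcal{Q}$ is locally a product.
\end{proof}

\begin{proposition}\label{prop_large fiber}
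If $p\geq4$, the triple is one of those in Table \ref{table}, with $r\geq1$ arbitrary in the first row. The values of $a$ are $\frac{3r}{2(r+3)^2}$, $\frac1{16}$, $\frac3{49}$ and $\frac7{81}$, respectively.
\end{proposition}
\begin{proof}
On each irreducible $\fr l$-submodule of $\fr m_2^{\mathbb C}$, the operator $\cas_{\fr k\cap\fr l}$ is scalar. We first list the nontrivial modules with this property, and call them \emph{admissible}. We write $\varpi_i$ for the fundamental weights.

For $\fr{so}(2k+1)$, the interlacing rule for branching leaves only the spin module. For $\fr{so}(2k)$ it leaves the highest weights $j\varpi_\pm$, where $\varpi_\pm$ are the half-spin weights. The integer $j$ is determined by $\lambda$.

In the other two cases we use that, by taking traces, the ratio of the two Casimir constants must be $\dim(\fr k\cap\fr l)/\dim\fr l$. We evaluate both on a highest weight vector. For $\fr g_2$ and $\mu=i\varpi_1+j\varpi_2$, they are $|\mu|^2+6i+12j$ and $|\mu|^2+10i+18j$ in a suitable scale. Their ratio exceeds $\frac47$, so $\fr g_2$ does not occur. For $\fr{spin}(7)$ and $\mu=i\varpi_1+j\varpi_2+k\varpi_3$, the difference $\frac32\cas_{\fr g_2}-\cas_{\fr l}$ is a positive multiple of
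$$j^2+\tfrac14k^2+ij+ik+jk+j+\tfrac12k.$$
So $\mu$ is a multiple of $\varpi_1$.

The adjoint module is never admissible. It therefore occurs once in $\fr g$, and $\fr g$ is simple. We may take $\mathsf{G}$ simply connected and $\mathsf{H}$ connected. Let $Z$ be the center of the simply connected group with Lie algebra $\fr l$. It is a $2$-group, and it acts nontrivially on the slice. By the list above there are two cases.

\emph{Case 1: some element of $Z$ acts on $\fr m_2$ as $-1$.} Then $(\fr g,\fr h)$ is a symmetric pair of equal rank. By Cartan's list \cite[Chapter X]{Hel78}, the pair $(\fr g,\fr l)$ is one of
\begin{gather*}
(\fr{sp}(r+2),\fr{so}(5)),\quad(\fr{su}(r+4),\fr{so}(6)),\quad(\fr{sp}(4),\fr{so}(6)),\quad(\fr{so}(r+8),\fr{so}(8)),\\
(\fr f_4,\fr{so}(9)),\quad(\fr e_6,\fr{so}(10)),\quad(\fr e_7,\fr{so}(12)),\quad(\fr e_8,\fr{so}(16)).
\end{gather*}
The slice is a representation of $\mathsf{H}$, so its weights take integer values on the coroots of $\fr g$. For $\fr{su}(r+4)$, for $\fr{so}(r+8)$ with $r\geq2$, and for $\fr e_6,\fr e_7,\fr e_8$, there is a root in $\fr m_2$ that has the same length as the roots $\pm e_i\pm e_j$ of $\fr l$ and restricts to $(\frac12,\dots,\frac12,\pm\frac12)$. For $(\fr{sp}(4),\fr{so}(6))$ there is a root of squared length $4$ that restricts to $(1,1,\pm1)$. In each of these cases the slice weight $e_1$ takes the value $\frac12$ on the coroot. This leaves the first, third and fourth rows of the table.

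\emph{Case 2: $Z$ acts trivially on $\fr g$, and either $\fr l=\fr{so}(2k)$ with $j$ even or $\fr l=\fr{spin}(7)$.} Then $Z$ maps to the center of $\mathsf{G}$, and the kernel of this map must act trivially on the slice. If $\fr g$ is classical, let $V$ be its complex defining module. The group $Z$ acts on $V$ by a single character. Let $\mu$ be the highest weight of any nontrivial $\fr l$-constituent $V_\mu$ of $V$.

Let $\mathsf{G}$ be unitary or symplectic. Then $\mu+\mu^*$ is a highest weight in $\fr g^{\mathbb C}$. If it is admissible, then either $k$ is even and $\mu$ is a multiple of $\varpi_\pm$, or $\fr l=\fr{spin}(7)$ and $\mu$ is a multiple of $\varpi_1$. In both cases some element of $Z$ is trivial on $V$ but not on the slice, which is impossible. Otherwise $\mu+\mu^*$ is the highest root. Then $\fr l=\fr{su}(4)$ and $V$ is a multiple of a $4$-dimensional module. So $\fr g$ has no admissible summand, which is also impossible.

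Let $\fr g$ be orthogonal. For a simple root $\delta$ with $\langle\mu,\delta\rangle>0$, the weight $2\mu-\delta$ is a highest weight in $\Lambda^2V_\mu\subset\fr g^{\mathbb C}$. For $\fr{so}(2k)$ it has an odd Dynkin label, so it must be the highest root. Then $\dim V_\mu=2k$. Since $Z$ acts by one character and the adjoint module occurs once, we get $V=V_\mu$ and $\fr g=\fr l$, which is impossible. For $\fr{spin}(7)$ we find $\mu\in\{\varpi_1,\varpi_3\}$, and in the same way $V=\mathbb{C}^8$ or $V=\mathbb{C}^7\oplus\mathbb{C}^r$. If $r\geq2$, then $-1\in\spin(7)$ also lies in $\spin(r)$, which acts trivially on the slice. Hence $\fr g=\fr{so}(8)$, and up to triality we obtain the second row.

Let $\fr g$ be exceptional. The center of $\mathsf{G}$ has even order, so $\mathsf{G}=E_7$, and $Z$ acts on the symplectic module $\mathbb{C}^{56}$ by the character of the slice. For dimension reasons, $\fr l$ is $\fr{spin}(7)$, or $\fr{so}(8)$ with $j=2$, or $\fr{so}(6)$ with $j=4$. In the first two cases all irreducible $\fr l$-modules are orthogonal, so they have even multiplicity in $\mathbb{C}^{56}$. The only one with the right character and dimension at most $28$ has dimension $8$, and its multiplicity would be $7$. In the last case $\dim\fr m_2=70$, so $\fr h_0$ has dimension $48$ and rank at most $4$. There is no such compact Lie algebra.

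Finally, all four rows are symmetric pairs. Use the inner product $-B$ and write $B_{\fr l}=\kappa B|_{\fr l}$. Then $\rho_2=\frac12$ and $q\lambda=p(1-\kappa)$, so $a=\rho_1(1-\kappa)$. The values of $\kappa$ are $\frac3{r+3},\frac56,\frac67,\frac79$. We have $\rho_1=\frac9{20}\kappa$ in the second row and $\rho_1=\frac12\kappa$ in the others.
\end{proof}

\begin{remark}
The proof uses that $\mathsf{H}/\mathsf{K}$ is a sphere, and not only covered by one. For example, the triple in $E_8$ listed in \cite{Chi25} has fiber $\mathbb{RP}^{15}$, so it defines an orbifold and does not appear here.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_classification}]
For $p\leq3$, combine Propositions \ref{prop_small fiber} and \ref{prop_low}. Here we use that $(q+9)^2\geq28(q+2)$ for all $q$, that $(q+9)^2\geq30(q+2)$ for $q\geq28$, and that $(q+18)^2\geq120(q+2)$ for $q\geq83$. For $p\geq4$, combine Proposition \ref{prop_large fiber} with Propositions \ref{prop_twelve}, \ref{prop_eleven} and \ref{prop_sporadic}. The excluded products have dimension at most $86$. The largest dimension in Table \ref{table} is $93$, attained for $r=11$.
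\end{proof}

\appendix
\section{Computations for existence}
In both appendices $[c_0,c_1,\dots]$ denotes the polynomial with these coefficients, in increasing degree. Decimals in inequalities are rounded in the safe direction.

\begin{proposition}\label{prop_low}
A solution exists in each of the following cases:
\begin{enumerate}
\item $p=2$, $4\mid q$ and $a\leq\frac{4q}{(q+8)^2}$;
\item $p=3$, $3\leq q\leq28$ and $a\leq\frac{3q}{28(q+2)}$;
\item $p=3$, $q\geq28$ and $a\leq\frac q{10(q+2)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\zeta=\frac{3m}{2p}$ in \eqref{eqn_Mobius}, so that $1/\zeta<N/(p+1)$. Put $u=z/3$, $\nu=p/N$ and $\kappa=9aN/q$. The right side of \eqref{eqn_Mobius} equals
$$-\frac{m^2\,(c_0-c_1u+c_2u^2+c_3u^3)}{2p(1+(1-\nu)u)},\qquad c_3=\frac{\kappa\nu(1-\nu)(1+3\nu)}p>0,$$
where
$$\begin{array}{c|c|c|c}
p&c_0&c_1&c_2\\ \hline
2&2+\nu-\kappa&1+4\nu+\nu^2+\kappa&3(1-\nu)^2+\frac12\kappa\nu(7+5\nu)\\
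3&1+\nu-\kappa&3\nu+\nu^2+\kappa(1-\nu)&3(1-\nu)^2+\kappa\nu(3+\nu)
\end{array}$$
By Lemma \ref{lem_existence} it suffices that the cubic is positive for $u\geq0$. This holds in particular if $c_1^2<4c_0c_2$. By Lemma \ref{lem_monotone} we may increase $\kappa$.

(1) For $q=4$ take $\kappa=\frac54$. Since $u^3\geq u^2-u/4$, the cubic satisfies
$$[1.15,\,-4.01,\,3.33,\,0.33]\geq[1.15,\,-4.0925,\,3.66]>0.$$
For $q\geq8$ we have $\nu\leq\frac29$, and we may take $\kappa=\frac{81}{64}$. Then $c_0\geq0.73+\nu$, $c_1\leq2.27+4.23\nu$ and $c_2\geq2.89$. The convex function $(2.27+4.23\nu)^2-11.56(0.73+\nu)$ is negative at $0$ and at $\frac29$.

(2) Here $\frac1{10}\leq\nu\leq\frac35$. With $\kappa=\frac{27}{28}$ we get the following polynomial in $\nu$:
$$784(4c_0c_2-c_1^2)=[-393,\,5982,\,-14061,\,9240,\,-784].$$
It is positive at both endpoints. Its derivative is convex on the interval and negative at $\frac35$, so its minimum is attained at an endpoint.

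(3) Here $\nu\leq\frac1{10}$, and we take $\kappa=\frac9{10}$. Then $c_0=0.1+\nu$, $c_1\leq0.9+2.2\nu$ and $c_2\geq2.67$. The convex function $(0.9+2.2\nu)^2-10.68(0.1+\nu)$ is negative at $0$ and at $\frac1{10}$.
\end{proof}

For the first row of Table \ref{table} we have
\begin{equation}\label{eqn_family}
p=4,\qquad\epsilon=\frac3{8r+3},\qquad a=\frac{3r}{2(r+3)^2},\qquad b=\Big(1+\frac1r\Big)a.
\end{equation}

\begin{proposition}\label{prop_twelve}
For the parameters \eqref{eqn_family} with $r\geq12$, a solution exists.
\end{proposition}
\begin{proof}
Put $\tau=33\epsilon\in(0,1]$. Then
\begin{equation}\label{eqn_ab}
a\leq\frac{1+\tau}2\cdot\frac2{25},\qquad b\leq\frac{1+\tau}2\cdot\frac{13}{150}.
\end{equation}
Indeed, the first inequality is equivalent to $(r-12)(16r^2-108r-153)\geq0$, and the second follows from it. We apply Lemma \ref{lem_existence} to
$$T=\frac{30z}{(5-z)^2}=6y(1+y),\qquad y=\frac z{5-z}.$$
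All polynomials below are in $y$. We have $DT=T(1+2y)$ and
$$\Pi=[4,36,120,192,108]+\epsilon T^2>0.$$
If $y\geq\frac13$, then $\frac54\leq z<5$, $F<0$ and $1+T\geq\frac{32}9$. Hence
$$G\leq1+\tfrac2{25}z^2+\tfrac{32}3\big(1-z+\tfrac{13}{150}z^2\big)<0.$$
So it remains to prove $\mathcal{E}[T]/z^2<0$ for $0\leq y\leq\frac13$.

Write $D\Pi=Tg$ and $\Pi P-(1+T)D\Pi=Tk$, where
\begin{align*}
g&=[6,40,96,72]+2\epsilon T(1+2y),\\
k&=[2,20,84,216,360,216]-\epsilon T\,[6,40,108,180,108]-\epsilon^2T^3.
\end{align*}
Then $\mathcal{E}[T]/z^2=a\mathcal{A}+b\mathcal{B}-\mathcal{N}$, with
\begin{gather*}
\mathcal{A}=(5+3T)\Pi-Tg,\qquad\mathcal{B}=3(1+T)\Pi+3Tk,\\
\mathcal{N}=\frac{6(1+y)^2}{25y}\big((1+y)g-3(1-4y)k\big).
\end{gather*}
The function $\mathcal{A}$ increases with $\epsilon$, the function $\mathcal{B}$ decreases with $\epsilon$, and both are positive for $\epsilon=0$. By \eqref{eqn_ab} we get $a\mathcal{A}+b\mathcal{B}\leq\frac{1+\tau}2U$, where
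$$U=\tfrac2{25}\mathcal{A}|_{\epsilon=\frac1{33}}+\tfrac{13}{150}\mathcal{B}|_{\epsilon=0}\leq[2.64,\,36,\,211.8,\,693.5,\,1399,\,1769,\,1225,\,337].$$
Furthermore $\mathcal{N}=\mathcal{N}_0+\tau\mathcal{N}_1+155.52\,\epsilon^2y^2(1+y)^5(1-4y)$, where
\begin{align*}
\mathcal{N}_0&=\tfrac6{25}[10,144,786,2764,7368,11520,8856,2592],\\
\mathcal{N}_1&=\tfrac{12}{275}[20,114,70,-1030,-4506,-9224,-10152,-5724,-1296].
\end{align*}
The last term of $\mathcal{N}$ is at least $-0.21y^2$. Hence
$$-\mathcal{E}[T]/z^2\geq\mathcal{N}_0+\tau\mathcal{N}_1-\tfrac{1+\tau}2U-0.21y^2.$$
The right side is affine in $\tau$. For $\tau=0$ all its coefficients are positive. For $\tau=1$ and $y\leq\frac13$ it is at least
$$[0.63,\,3.5,\,-20.4,\,-76,\,172,\,590]\geq[0.63,\,-4.1,\,10]>0.$$
Here we lowered the degree three times using $y^2\geq\frac y2-\frac1{16}$.
\end{proof}

\section{Computations for non-existence}
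All polynomials in this appendix are in $x\geq0$.

\begin{proposition}\label{prop_eleven}
For the parameters \eqref{eqn_family} with $1\leq r\leq11$, there is no solution.
\end{proposition}
\begin{proof}
Put $u=5+x$ and $e=3\epsilon\in[\frac9{91},\frac9{11}]$. We apply Lemma \ref{lem_nonexistence} with
$$\Theta=x+\epsilon x^2+\frac{5x^2}{3u},\qquad\beta=\frac{x(45+jx)}{6u},\qquad j=\begin{cases}19,&r\geq2,\\23,&r=1.\end{cases}$$
Then $\hat\Pi:=3u\Pi_\Theta=[60,\,102,\,53-5e,\,9-e]$ is positive. By \eqref{eqn_x2}, along $\gamma_\sigma$ we have
$$7(\Theta-\theta)=\Big(\big(\tfrac56+2\epsilon\big)\sigma^2-\tfrac32\sigma+5a+3b\Big)z^2+O(z^3).$$
The leading coefficient is positive, because $5a+3b\geq\frac{39}{56}$.

Our choice of $\beta$ corresponds to $\omega=\frac{x(135+(126-j)x+12exu)}{18u(1+x)}$. Expansion gives
\begin{gather*}
\omega-\frac\Theta{\Pi_\Theta}\frac{d\Pi_\Theta}{dx}=\frac{x^2S}{18u^2(1+x)\hat\Pi},\\
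\beta-\omega=\frac{x^2J}{18u(1+x)},\qquad\alpha+b\beta-a\omega=\frac{aW}{18u(1+x)},
\end{gather*}
where
\begin{align*}
S&=[-750,-1125,-505,193,99]+e\,[9000,11025,2755,-173,-71]\\
&\quad+12e^2xu^3-(j-19)u\hat\Pi,\\
J&=[9+4j-60e,\ 3j-12e]>0,\\
W&=[450,\,675,\,288+j-60e,\,54-12e]+(1+\tfrac1r)[270,\,729,\,513+3j,\,54+3j].
\end{align*}
So \eqref{eqn_test} amounts to $S\geq0$ and $\Delta:=aJW-\frac94(1+x)^2(45+jx)^2>0$.

For $r=1$ we have
$$S\geq[5413,6619,965,-188,16]>0,\qquad\Delta\geq[260,2100,3700,2280,410]>0.$$

For $r\geq2$ we have $S\geq[140,-20,-224,150]$. This is clearly positive for $x\geq2$, and it is positive for $x\leq2$ because $150x^3-224x^2\geq-75$. For $r=11$,
$$\Delta\geq[399,324,-13,21,4]>0.$$
Finally we compare $2\leq r\leq10$ with $r=11$. Each coefficient of $W$ decreases with $r$. The constant coefficient $a(85-60e)$ of $aJ$ exceeds $6.7$ for $2\leq r\leq10$ and is below $6.7$ for $r=11$. The ratio of the linear to the constant coefficient of $J$ also decreases with $r$. Hence $\Delta$ is at least as large as for $r=11$.
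\end{proof}

\begin{proposition}\label{prop_sporadic}
For the last three rows of Table \ref{table}, there is no solution.
\end{proposition}
\begin{proof}
In these cases $m\geq6$, $\frac14<\epsilon<\frac12$ and $a+b>\frac3{14}$. Take $\Theta=\frac12x(3+x)$ and $\beta=\frac12mx$. Then $\Pi_\Theta>0$, and $\theta<\Theta$ initially because $\Theta$ has slope $\frac32$ at $0$. From $2\Pi_\Theta-(1+x)\frac{d\Pi_\Theta}{dx}=3+(1-2\epsilon)x>0$ we get
$$\frac\Theta{\Pi_\Theta}\frac{d\Pi_\Theta}{dx}\leq\frac{x(3+x)}{1+x}\leq\frac{x\big(3+(\frac32-\epsilon)x\big)}{1+x}=\omega.$$
Moreover $\beta-\omega\geq\frac{(2m-5)x^2}{4(1+x)}$ and $\alpha+b\beta-a\omega>m(a+b)(1+x)$. So \eqref{eqn_test} follows from $\frac3{14}(2m-5)\geq\frac m4$.
\end{proof}

\end{document}
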